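\documentclass[10pt,a4paper,reqno]{amsart}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{mathtools}
\usepackage{amssymb}
\usepackage{amsthm}
\usepackage{hyperref}
\hypersetup{colorlinks=true,citecolor=blue,urlcolor=blue}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{ttheorem}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\calF}{\mathcal{F}}
\newcommand{\calL}{\mathcal{L}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\rd}{\,\mathrm{d}}
\DeclarePairedDelimiter{\norm}{\lVert}{\rVert}
\DeclarePairedDelimiter{\abs}{\lvert}{\rvert}

\begin{document}

\title[The supremum of countably many stochastic convolutions]{An elementary proof of the sharp supremum bound for countably many stochastic convolutions}
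\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the inequality of Cox and van Winden for the supremum of countably many stochastic convolutions in a $(2,D)$-smooth Banach space. It rests on one explicit function, whose key property follows from the definition of $2$-smoothness, a scalar two-point inequality and Jensen's inequality. No exponential tail estimate, good-$\lambda$ inequality or Burkholder--Davis--Gundy inequality is used. The constant improves from $10D$ to $7D$, and the dependence on $D$ can be made additive.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Supremum bounds for sequences of stochastic integrals}
The maximum of $n$ independent standard Gaussian variables is of size $\sqrt{\log n}$. The best constant in the upper Burkholder--Davis--Gundy inequality in $L^p(\Omega)$ grows like $\sqrt p$ \cite{Dav76}. Cox and van Winden \cite{CW24} proved an estimate which exhibits both rates at once. In Hilbert spaces it reads as follows, except that their constant is $10$.

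\begin{ttheorem}\label{thm:intro}
Let $H$ and $K$ be separable Hilbert spaces, $W$ an $H$-cylindrical Wiener process, and $(f_j)_{j\in\N}$ progressive processes with values in the Hilbert--Schmidt operators $\calL_2(H,K)$. Then for all $p\in[1,\infty)$,
\begin{align*}
&\norm[\bigg]{\sup_{j\in\N,\,t\geq0}\norm[\Big]{\int_0^t f_j(s)\rd W(s)}_K}_{L^p(\Omega)}\\
&\qquad\leq 7\,\norm[\Big]{\sup_{j\in\N}\sqrt{p+\log j}\,\norm{f_j}_{L^2(0,\infty;\calL_2(H,K))}}_{L^p(\Omega)}.
\end{align*}
\end{ttheorem}

The general statement \cite[Theorem 3.1]{CW24} concerns convolutions with contraction semigroups on a $(2,D)$-smooth Banach space. It is the basis for the results of that paper on Ornstein--Uhlenbeck processes, H\"older spaces and the parabolic Anderson model. We prove it in full as Theorem~\ref{thm:main} below. Theorem~\ref{thm:intro} is the case of the identity semigroup, with $D=1$ and $T\to\infty$.

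For a single process, the $\sqrt p$ bound in $2$-smooth spaces is due to Seidler \cite{Sei10} for stochastic integrals and to van Neerven and Veraar \cite{NV22} for general contractive convolutions. Both proofs build on the Burkholder--Rosenthal inequality of Pinelis \cite{Pin94}. The proof in \cite{CW24} starts instead from the Gaussian tail estimate \cite[Theorem 5.6]{NV20}, which already contains the $\sqrt p$ bound for one convolution with bounded square function. Three stopping times and the strong Markov property turn this into a good-$\lambda$ inequality, to which a union bound and \cite[Lemma 7.1]{Bur73} are then applied.

\subsection{The method}
We replace the tail estimate, the good-$\lambda$ inequality and Burkholder's lemma by a property of the function
\begin{equation}\label{eq:U}
U(x,a)=\frac{\norm{x}^{2q}}{a^{q-1}}-\frac{2^q}{q+1}\,a^{q+1},\qquad q\geq1.
\end{equation}
If $x$ makes a symmetric step $\pm y$ and $a^2$ increases by $(D^2+2q-2)\norm{y}^2$, then $U$ does not increase on average (Lemma~\ref{lem:step}). For $q=1$ this is the definition of $2$-smoothness. Stopping once gives a tail bound for a single process, and with $q=p+\log j$ these bounds can be summed over $j$ and integrated. Unlike \cite{CW24} we discretize time, but only convergence in probability is needed to pass to the limit. From stochastic analysis we use only the construction of the integral and the existence of the continuous versions which appear in the statement.

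Several ingredients are borrowed. Proving martingale inequalities with a special function is Burkholder's method. For the scalar square function inequality, optimal functions built from confluent hypergeometric functions go back to Davis \cite{Dav76} and Wang \cite{Wan91}; see also \cite{INV18}. Dividing by a power of the square function is familiar from \cite{GS72,Yor82}, although we do not know an earlier use of \eqref{eq:U} itself. The way we stop and then integrate the tail bound is that of Lenglart's domination inequality \cite{Len77}. The scalar two-point inequality is Bonami's \cite{Bon70}. Its use for uniform smoothness appears in \cite{BCL94}, and its vector-valued form \eqref{eq:vector} is a special case of \cite[Proposition 2.2]{NV22}. Recursions with contractions and conditionally symmetric increments, and exponents logarithmic in the number of processes, are also used in \cite{NV22}. The union bound over $j$ is as in \cite{CW24}.

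\section{Preliminaries and notation}
We write $\N=\{1,2,\ldots\}$ and $a\wedge b=\min\{a,b\}$. Vector-valued random variables and processes are understood to be strongly measurable.

\subsection{Functional analysis}
A Banach space $(X,\norm{\cdot})$ is \emph{$(2,D)$-smooth}, where $D\geq1$, if
\begin{equation}\label{eq:smooth}
\tfrac12\norm{x+y}^2+\tfrac12\norm{x-y}^2\leq\norm{x}^2+D^2\norm{y}^2,\qquad x,y\in X.
\end{equation}
Fix a separable Hilbert space $H$. The space $\gamma(H,X)$ is the completion of the finite rank operators $\Gamma\colon H\to X$ for the norm $(\E\norm{\sum_i\gamma_i\Gamma h_i}^2)^{1/2}$, where $(h_i)$ is an orthonormal basis and the $\gamma_i$ are independent standard Gaussians. Composition with a contraction on $X$ does not increase this norm.

We need the classical two-point inequality \cite{Bon70}:
\begin{equation}\label{eq:bonami}
\tfrac12\abs{m+d}^{2q}+\tfrac12\abs{m-d}^{2q}\leq\bigl(m^2+(2q-1)d^2\bigr)^q,\qquad m,d\in\R,\ q\geq1.
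\end{equation}
For completeness, here is a proof. We may assume $m\neq0$. The left-hand side is then a positive, even $C^2$ function $f(d)$, and Jensen's inequality gives $f''\leq2q(2q-1)f^{1-1/q}$. Hence $(f^{1/q})''\leq\frac1qf^{1/q-1}f''\leq2(2q-1)$, and \eqref{eq:bonami} follows by integrating twice from $0$.

\subsection{Stochastic calculus}\label{ssec:stoch}
Let $T>0$, let $X$ be $(2,D)$-smooth, and fix a filtered probability space $(\Omega,\calF,\P,(\calF_t)_{t\geq0})$. Wiener processes are taken with respect to this filtration. An \emph{integrand} is a progressive $\gamma(H,X)$-valued process $\psi$ such that
\[
s(\psi)\coloneqq\norm{\psi}_{L^2(0,T;\gamma(H,X))}<\infty\quad\text{a.s.}
\]
It is \emph{elementary} if there is a dyadic partition of $[0,T]$ such that, on each of its intervals $(t',t'']$, the process equals an $\calF_{t'}$-measurable random variable with finitely many values, all of finite rank.

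Let $W$ be an $H$-cylindrical Wiener process. The following two facts are part of the construction of the stochastic integral; see \cite[Section 4]{NVW15} and \cite[Section 3]{NV20}.
\begin{enumerate}
\item[(I1)] For each integrand $\psi$ there are elementary $\psi_n$ with $s(\psi_n-\psi)\to0$ in probability.
\item[(I2)] If $s(\psi_n-\psi)\to0$ in probability, then $\int_0^T\psi_n\rd W\to\int_0^T\psi\rd W$ in probability.
\end{enumerate}
(In (I1), arbitrary partition points can be made dyadic by moving them slightly to the right.) For a $C_0$-semigroup of contractions $(S(t))_{t\geq0}$ on $X$ we put
\begin{equation}\label{eq:conv}
\Psi(t)=\int_0^tS(t-r)\psi(r)\rd W(r),\qquad\Psi^*=\sup_{t\in[0,T]}\norm{\Psi(t)}.
\end{equation}
As in \cite{CW24}, the supremum refers to the continuous version of $\Psi$. Continuity is used only to reduce the supremum to dyadic times.

Finally, $X$-valued random variables $\xi_1,\ldots,\xi_n$ are \emph{conditionally symmetric} if, for every $k$, the law of $(\xi_1,\ldots,\xi_k)$ is unchanged when $\xi_k$ is replaced by $-\xi_k$.

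\section{The supremum of countably many stochastic convolutions}

In this section $X$ is a $(2,D)$-smooth Banach space and $T>0$. We set
\[
\beta=\sqrt2\,e,\qquad\kappa_q=\sqrt{D^2+2(q-1)}\quad(q\geq1),
\]
and note that $1\leq\kappa_q\leq D\sqrt{2q}$.

\begin{theorem}\label{thm:main}
Let $p\in[1,\infty)$. For each $j\in\N$, let $\psi_j$ be an integrand, $S_j$ a $C_0$-semigroup of contractions on $X$, and $W_j$ an $H$-cylindrical Wiener process. No independence is assumed. Then
\begin{align*}
&\norm[\bigg]{\sup_{j\in\N}\sup_{t\in[0,T]}\norm[\Big]{\int_0^tS_j(t-r)\psi_j(r)\rd W_j(r)}}_{L^p(\Omega)}\\
&\qquad\leq\tfrac54\beta\,\norm[\Big]{\sup_{j\in\N}\kappa_{p+\log j}\,s(\psi_j)}_{L^p(\Omega)}\\
&\qquad\leq7D\,\norm[\Big]{\sup_{j\in\N}\sqrt{p+\log j}\,\norm{\psi_j}_{L^2(0,T;\gamma(H,X))}}_{L^p(\Omega)}.
\end{align*}
\end{theorem}

\subsection{A tail bound for one process}
Fix $q\geq1$. Define $U(x,a)$ by \eqref{eq:U} for $x\in X$ and $a>0$, and put $U(0,0)=0$.

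\begin{lemma}\label{lem:step}
Let $x,y\in X$ and $a\geq0$, with $x=0$ if $a=0$. Set $b=(a^2+\kappa_q^2\norm{y}^2)^{1/2}$. Then
\[
\tfrac12U(x+y,b)+\tfrac12U(x-y,b)\leq U(x,a).
\]
\end{lemma}

\begin{proof}
We may assume $y\neq0$. Define $m,d\in\R$ by $m\pm d=\norm{x\pm y}$. Then $m^2+d^2\leq\norm{x}^2+D^2\norm{y}^2$ by \eqref{eq:smooth}, and $\abs{d}\leq\norm{y}$ by the triangle inequality. Thus \eqref{eq:bonami} gives
\begin{equation}\label{eq:vector}
\tfrac12\norm{x+y}^{2q}+\tfrac12\norm{x-y}^{2q}\leq\bigl(\norm{x}^2+\kappa_q^2\norm{y}^2\bigr)^q=\bigl(\norm{x}^2+b^2-a^2\bigr)^q.
\end{equation}
Let $g(r)=\norm{x}^2/a$ for $0<r<a$ and $g(r)=2r$ for $a\leq r\leq b$. Its integral over $(0,b)$ is $\norm{x}^2+b^2-a^2$. By Jensen's inequality,
\[
\frac{(\norm{x}^2+b^2-a^2)^q}{b^{q-1}}\leq\int_0^bg(r)^q\rd r=U(x,a)+\frac{2^q}{q+1}\,b^{q+1}.
\]
Together with \eqref{eq:vector}, this is the assertion.
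\end{proof}

We give a name to the tail bound which this yields.

\begin{definition}
A pair $(Y,Z)$ of $[0,\infty)$-valued random variables is \emph{$q$-controlled} if
\begin{equation}\label{eq:control}
\P(Y>\beta\lambda,\ Z<\lambda)\leq\frac{e^{-2q}}{q+1}\,\E\Bigl[\Bigl(1\wedge\frac Z\lambda\Bigr)^{q+1}\Bigr],\qquad\lambda>0.
\end{equation}
\end{definition}

\begin{lemma}\label{lem:discrete}
Let $\xi_1,\ldots,\xi_n$ be conditionally symmetric and let $R$ be a linear contraction on $X$. Set
\[
u_0=0,\qquad u_k=Ru_{k-1}+\xi_k,\qquad\sigma_k=\kappa_q\Bigl(\sum_{i\leq k}\norm{\xi_i}^2\Bigr)^{1/2}.
\]
Then $(\max_{k\leq n}\norm{u_k},\sigma_n)$ is $q$-controlled.
\end{lemma}

\begin{proof}
By scaling we may take $\lambda=1$. Let $\tau$ be the largest $k\in\{0,\ldots,n\}$ such that $\sigma_k\leq1$ and $\norm{u_i}\leq\beta$ for all $i<k$. Since $\norm{u_k}\leq\sqrt k\,\sigma_k$, the variable $U_k=U(u_k,\sigma_k)$ is well defined, and it is bounded on $\{\tau\geq k\}$.

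The event $\{\tau\geq k\}$ and the variable $\sigma_k$ depend only on $\xi_1,\ldots,\xi_{k-1}$ and $\norm{\xi_k}$. Averaging over the sign of $\xi_k$, and using Lemma~\ref{lem:step} and $\norm{R}\leq1$, we obtain
\[
\E[\ind_{\{\tau\geq k\}}U_k]\leq\E[\ind_{\{\tau\geq k\}}U(Ru_{k-1},\sigma_{k-1})]\leq\E[\ind_{\{\tau\geq k\}}U_{k-1}].
\]
Summing over $k=1,\ldots,n$ gives $\E U_\tau\leq0$. We always have $\sigma_\tau\leq1\wedge\sigma_n$, and on the event $E=\{\max_k\norm{u_k}>\beta,\ \sigma_n<1\}$ we also have $\norm{u_\tau}>\beta$. Hence
\[
U_\tau\geq\beta^{2q}\ind_E-\frac{2^q}{q+1}(1\wedge\sigma_n)^{q+1}.
\]
Take expectations and use $\beta^{2q}=2^qe^{2q}$.
\end{proof}

\begin{lemma}\label{lem:continuous}
For every stochastic convolution \eqref{eq:conv}, the pair $(\Psi^*,\kappa_qs(\psi))$ is $q$-controlled.
\end{lemma}

\begin{proof}
The left-hand side of \eqref{eq:control} is the probability that $(Y,Z)$ lies in an open set, and the right-hand side is the expectation of a bounded continuous function of $Z$. By the portmanteau theorem, limits in probability of $q$-controlled pairs are therefore $q$-controlled. So we may replace $\Psi^*$ by $\max_{t\in F}\norm{\Psi(t)}$, where $F$ is a finite dyadic grid in $[0,T]$. By (I1), (I2) and contractivity, we may also assume that $\psi$ is elementary.

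Let $h=2^{-\ell}T$ be so small that the grid of mesh $h$ contains $F$ and the partition of $\psi$. The variables
\[
\xi_k=\int_{(k-1)h}^{kh}\psi\rd W,\qquad1\leq k\leq2^\ell,
\]
are conditionally symmetric, because the increment of $W$ over $((k-1)h,kh]$ is symmetric and independent of $\calF_{(k-1)h}$. Lemma~\ref{lem:discrete} with $R=S(h)$ shows that $(\max_{t\in F}\norm{u_{t/h}},\sigma_{2^\ell})$ is $q$-controlled. It remains to let $\ell\to\infty$.

For $t\in F$, strong continuity of $S$ and (I2) give
\[
u_{t/h}=\int_0^tS\bigl(t-h\lceil r/h\rceil\bigr)\psi(r)\rd W(r)\longrightarrow\Psi(t)\quad\text{in probability}.
\]
Next, fix an interval $(t',t'']$ of the partition of $\psi$ and one of the values $\Gamma$ taken there. The integrals of $\Gamma$ over the $(t''-t')/h$ subintervals are independent copies of $\sqrt h\,G$, where $\E\norm{G}^2=\norm{\Gamma}_{\gamma(H,X)}^2$. By the weak law of large numbers, the sum of their squared norms tends to $(t''-t')\norm{\Gamma}_{\gamma(H,X)}^2$ in probability. There are finitely many intervals and values, so $\sigma_{2^\ell}\to\kappa_qs(\psi)$ in probability.
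\end{proof}

\subsection{Summing over the processes}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $\Psi_j$ be the $j$-th convolution, and put
\[
q_j=p+\log j,\qquad Y=\sup_j\Psi_j^*,\qquad Z=\sup_j\kappa_{q_j}s(\psi_j).
\]
We may assume $\E Z^p<\infty$. We have $q_j\geq p$ and $\sum_je^{-2q_j}=e^{-2p}\pi^2/6<\frac14$. Applying Lemma~\ref{lem:continuous} to $\Psi_j$ with exponent $q_j$, we find for every $\lambda>0$ that
\begin{align*}
\P(Y>\beta\lambda)&\leq\P(Z\geq\lambda)+\sum_j\P\bigl(\Psi_j^*>\beta\lambda,\ \kappa_{q_j}s(\psi_j)<\lambda\bigr)\\
&\leq\P(Z\geq\lambda)+\frac1{4(p+1)}\,\E\Bigl[\Bigl(1\wedge\frac Z\lambda\Bigr)^{p+1}\Bigr].
\end{align*}
Integrate against $p\lambda^{p-1}\rd\lambda$. Since
\[
\int_0^\infty\Bigl(1\wedge\frac z\lambda\Bigr)^{p+1}p\lambda^{p-1}\rd\lambda=(p+1)z^p,\qquad z\geq0,
\]
the result is $\beta^{-p}\,\E Y^p\leq\frac54\E Z^p$. This proves the first inequality. The second follows from $\kappa_q\leq D\sqrt{2q}$ and $\frac54\sqrt2\,\beta=\frac52e<7$.
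\end{proof}

\begin{remark}
The first inequality in Theorem~\ref{thm:main} is stronger than the second when $D$ is large. For $X=L^r$ with $2\leq r<\infty$ one may take $D^2=r-1$. The weight is then of order $\sqrt{r+p+\log j}$, in place of $\sqrt{r(p+\log j)}$.
\end{remark}

\begin{remark}
If one is content with a larger absolute constant and quotes the single-process bound $\norm{\Psi^*}_{L^r(\Omega)}\leq CD\sqrt r\,\norm{s(\psi)}_{L^r(\Omega)}$, $r\geq2$, from \cite[Theorem 4.1]{NV22}, then the three lemmas can be skipped. Put $Z=e^2CD\sqrt q\,s(\psi)$, and stop $\psi$ when the running value of $Z$ reaches $\lambda$. Markov's inequality with $r=q+1$ gives
\[
\P(\Psi^*>\beta\lambda,\ Z<\lambda)\leq e^{-3(q+1)}\,\E\bigl[(1\wedge Z/\lambda)^{q+1}\bigr].
\]
So $(\Psi^*,Z)$ is $q$-controlled, and the summation above applies unchanged.
\end{remark}

\begin{thebibliography}{NVW15}

\bibitem[BCL94]{BCL94}
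K.~Ball, E.~A. Carlen and E.~H. Lieb, \emph{Sharp uniform convexity and smoothness inequalities for trace norms}, Invent. Math. \textbf{115} (1994), 463--482.

\bibitem[Bon70]{Bon70}
A.~Bonami, \emph{\'Etude des coefficients de Fourier des fonctions de $L^p(G)$}, Ann. Inst. Fourier \textbf{20} (1970), 335--402.

\bibitem[Bur73]{Bur73}
D.~L. Burkholder, \emph{Distribution function inequalities for martingales}, Ann. Probab. \textbf{1} (1973), 19--42.

\bibitem[CW24]{CW24}
S.~Cox and J.~van Winden, \emph{Sharp supremum and H\"older bounds for stochastic integrals indexed by a parameter}, arXiv:2409.13615 (2024).

\bibitem[Dav76]{Dav76}
B.~Davis, \emph{On the $L^p$ norms of stochastic integrals and other martingales}, Duke Math. J. \textbf{43} (1976), 697--704.

\bibitem[GS72]{GS72}
R.~K. Getoor and M.~J. Sharpe, \emph{Conformal martingales}, Invent. Math. \textbf{16} (1972), 271--308.

\bibitem[INV18]{INV18}
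P.~Ivanisvili, F.~Nazarov and A.~Volberg, \emph{Square functions and the Hamming cube: duality}, Discrete Anal. (2018), arXiv:1706.01930.

\bibitem[Len77]{Len77}
E.~Lenglart, \emph{Relation de domination entre deux processus}, Ann. Inst. H. Poincar\'e Sect. B \textbf{13} (1977), 171--179.

\bibitem[NV20]{NV20}
J.~van Neerven and M.~Veraar, \emph{Maximal estimates for stochastic convolutions in $2$-smooth Banach spaces and applications to stochastic evolution equations}, Philos. Trans. Roy. Soc. A \textbf{378} (2020), arXiv:2006.08325.

\bibitem[NV22]{NV22}
J.~van Neerven and M.~Veraar, \emph{Maximal inequalities for stochastic convolutions and pathwise uniform convergence of time discretisation schemes}, Stoch. Partial Differ. Equ. Anal. Comput. \textbf{10} (2022), 516--581, arXiv:2006.06964.

\bibitem[NVW15]{NVW15}
J.~van Neerven, M.~Veraar and L.~Weis, \emph{Stochastic integration in Banach spaces -- a survey}, Stochastic analysis: a series of lectures, Progr. Probab., vol.~68, Birkh\"auser, 2015, arXiv:1304.7575.

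\bibitem[Pin94]{Pin94}
I.~Pinelis, \emph{Optimum bounds for the distributions of martingales in Banach spaces}, Ann. Probab. \textbf{22} (1994), 1679--1706.

\bibitem[Sei10]{Sei10}
J.~Seidler, \emph{Exponential estimates for stochastic convolutions in $2$-smooth Banach spaces}, Electron. J. Probab. \textbf{15} (2010), 1556--1573.

\bibitem[Wan91]{Wan91}
G.~Wang, \emph{Sharp square-function inequalities for conditionally symmetric martingales}, Trans. Amer. Math. Soc. \textbf{328} (1991), 393--419.

\bibitem[Yor82]{Yor82}
M.~Yor, \emph{Application de la relation de domination \`a certains renforcements des in\'egalit\'es de martingales}, S\'eminaire de Probabilit\'es XVI, Lecture Notes in Math., vol.~920, Springer, 1982, 221--233.

\end{thebibliography}

\end{document}
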